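\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\li}{li}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Omega bounds for the prime geodesic theorem]{Omega bounds for the prime geodesic theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

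\begin{document}
\begin{abstract}
We prove that the error term in the prime geodesic theorem is
$\Omega\bigl(x^{(d-1)/2}(\log x)^{(d-2)/(2d-2)}\bigr)$ on every closed
orientable hyperbolic manifold of dimension $d\ge3$, and that it exceeds
$x^{(d-1)/2}$ by a power of $\log x$ with each sign. The previous gain,
due to Nakasuji, was $(\log\log x)^{1/d}$. The proof combines a mean square
estimate with a resonance inequality for sine series. The results extend to
compact quotients of the other hyperbolic spaces of rank one.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
The prime geodesic theorem counts the closed geodesics of a hyperbolic
manifold by length. Its error term is governed by the Laplace spectrum,
much as the error in the prime number theorem is governed by the zeros of
$\zeta(s)$. We ask how far this error must rise above the square root of
the main term, and whether it does so in both directions.

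Let $X$ be a closed connected orientable hyperbolic manifold of dimension
$d$, and put $\rho=(d-1)/2$. We let $\gamma$ run over the primitive oriented
closed geodesics of $X$ and write $\ell(\gamma)$ for the length. The
Chebyshev function and the Ruelle zeta function of $X$ are
\begin{equation*}
 \psi_X(x)=\sum_\gamma\sum_{\substack{k\ge1\\e^{k\ell(\gamma)}\le x}}\ell(\gamma),
 \qquad
 R(s)=\prod_\gamma\bigl(1-e^{-s\ell(\gamma)}\bigr)\quad(\Real s>2\rho).
\end{equation*}
The function $R$ extends meromorphically to the plane. Let $m(s)$ be its
order at $s$, positive at zeros and negative at poles. Only finitely many
zeros and poles have $\Real s>\rho$, and they are real. The error term is
\begin{equation}\label{eq:error-term}
 \Delta_X(x)=\psi_X(x)-\sum_{\rho<s\le2\rho}m(s)\frac{x^s}{s}.
\end{equation}
The leading term of this sum is $x^{2\rho}/(2\rho)$. For $d=3$, it is the
usual sum over the Laplace eigenvalues $s(2-s)<1$. The manifold is fixed,
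and implied constants may depend on it. For a positive function $g$, the
statements $f=\Omega(g)$, $f=\Omega_+(g)$ and $f=\Omega_-(g)$ mean that
$|f|/g$, $f/g$ and $-f/g$, respectively, have positive upper limit at
infinity. The symbol $\Omega_\pm$ combines the last two.

Gangolli~\cite{gangolli} and DeGeorge~\cite{degeorge} proved the prime
geodesic theorem for compact locally symmetric spaces of rank one.
For $d=3$, the bound $\Delta_X(x)\ll_\varepsilon x^{5/3+\varepsilon}$ goes
back to Sarnak~\cite{sarnak}; see also~\cite{nakasuji1}. Balkanova,
Chatzakos, Cherubini, Frolenkov and Laaksonen~\cite{bccfl} lowered the
exponent to $8/5$ in mean square and discussed how large the error should be.

Much less is known from below. For surfaces, Hejhal~\cite{hejhal} proved that
$\Delta_X(x)=\Omega_\pm(x^{1/2}(\log\log x)^{1/2})$. Nakasuji extended this to
dimension three~\cite{nakasuji1} and then to every dimension~\cite{nakasuji2}.
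She stated the result for the unweighted count of geodesics. In our
normalization, the corresponding bound is
\begin{equation}\label{eq:nakasuji}
 \Delta_X(x)=\Omega_\pm\!\left(x^\rho(\log\log x)^{1/d}\right).
\end{equation}
To our knowledge, this has remained the best bound valid for every $X$.
We replace $\log\log x$ by $\log x$ in all dimensions $d\ge3$. Define
\begin{equation}\label{eq:exponents}
 \kappa=\frac{d-2}{2(d-1)},
 \qquad
 \eta=\begin{cases}
  1/13,&d=3,\\[2pt]
  \dfrac{d-3}{2(d-1)},&d\ge4.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be a closed connected orientable hyperbolic manifold of dimension
$d\ge3$, and let $\kappa$ and $\eta$ be given by~\eqref{eq:exponents}.
\begin{enumerate}[label=(\roman*)]
\item For every sufficiently large $Y$,
\begin{equation}\label{eq:main-mean}
 \frac1{\log Y}\int_e^Y\left|\frac{\Delta_X(x)}{x^\rho}\right|^2\frac{dx}x
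 \gg(\log Y)^{2\kappa}.
\end{equation}
In particular, $\Delta_X(x)=\Omega\bigl(x^\rho(\log x)^\kappa\bigr)$.
\item We have
\begin{equation}\label{eq:main-signed}
 \Delta_X(x)=\Omega_\pm\!\left(x^\rho(\log x)^\eta\right).
\end{equation}
\end{enumerate}
\end{theorem}

For a three-manifold, the factor $(\log\log x)^{1/3}$
in~\eqref{eq:nakasuji} thus becomes $(\log x)^{1/4}$ for the absolute value
and $(\log x)^{1/13}$ for each sign. Both exponents tend to $1/2$ as $d$ grows.
We assume nothing about arithmeticity, or about the spacing, multiplicities
or linear independence of the eigenvalues.

\begin{remark}\label{rem:scope}
The exponent $\kappa$ in~\eqref{eq:main-mean} is the best that Weyl's law
can give. In Proposition~\ref{prop:model}, we exhibit a sequence obeying
Weyl's law for which the corresponding series has a matching upper bound.
We do not prove such an upper bound for any manifold, and for particular
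manifolds the error may be much larger. We do not know whether part~(ii)
holds with $\kappa$ in place of $\eta$. Also, our method does not improve
Hejhal's bound for $d=2$, and it does not cover the manifolds with cusps
treated in~\cite{nakasuji2}.
\end{remark}

The proof starts from the explicit formula. Write the Laplace eigenvalues
above $\rho^2$ as $\rho^2+t_j^2$, and put $x=e^u$. After smoothing,
$x^{-\rho}\Delta_X(x)$ behaves like the sine series
$2\sum_{t_j\le T}\sin(t_ju)/t_j$. Aligning its terms by Dirichlet's theorem,
as in Littlewood's method, requires $u$ to be exponentially large in a power
of $T$. For $d\ge3$, however, the squares of the coefficients already sum to
about $T^{d-2}$. Since the coefficients are positive, the diagonal gives a
lower bound for the mean square over $[0,U]$. This use of positivity is
classical~\cite[Chapters~5 and~7]{montgomery}, and Jakobson and Naud~\cite{jn}
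applied it to sums over geodesics. The peak at $u=0$, together with the
contribution of the differential forms, has square integral $O(T^{2d-3})$.
Hence the diagonal dominates once $U$ is a large multiple of $T^{d-1}$,
which gives part~(i).

A large mean square could still come from narrow peaks of a single sign.
A one-sided bound limits the height of such peaks, and this is enough for
$d\ge4$. For $d=3$, we use the resonance method~\cite{sound} with the Gamma
kernel introduced by Lamzouri~\cite{lamzouri}. His theorem gives large values
of $\Real(e^{i\beta}F)$ for $|\beta|<\pi/2$, when $F$ is an exponential sum
with nonnegative coefficients. A sine series lies at the excluded endpoints.
We reach both endpoints by taking $F$ as its own resonator and using the fact
that $F^3$ has mean zero.

\subsection{Further consequences}
Section~\ref{sec:applications} contains three complements. We transfer the
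theorem to the number of primitive geodesics. We extend it to complex,
quaternionic and octonionic hyperbolic manifolds. Finally, we study the model
spectrum mentioned in Remark~\ref{rem:scope}.

\section{An explicit formula}
\label{sec:explicit}
From now on, $d\ge3$. Let $0<t_1\le t_2\le\cdots$ be the positive numbers,
repeated with multiplicity, for which $\rho^2+t_j^2$ is an eigenvalue of the
Laplacian on functions on $X$. The following known facts are all that the
proof of Theorem~\ref{thm:main} uses about $X$.

\begin{proposition}\label{prop:ruelle}
The Ruelle zeta function has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is a quotient of two entire functions of finite order.
\item Its nonreal zeros and poles lie on the lines $\Real s=\rho-p$, where
$p$ is an integer with $0\le p\le2\rho$. For $t>0$, we have
$m(\rho\pm it)=\#\{j:t_j=t\}$.
\item For some $c_X>0$, we have $\#\{j:t_j\le T\}\sim c_XT^d$. Moreover,
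for every integer $n\ge0$,
\begin{equation}\label{eq:local-count}
 \sum_{n<|\Imag s|\le n+1}|m(s)|\ll(n+1)^{d-1}.
\end{equation}
\end{enumerate}
\end{proposition}

Part~(i) is due to Ruelle~\cite{ruelle} and Fried~\cite{fried}; see
also~\cite{ag}. For part~(ii), Bunke and Olbrich~\cite[Proposition~3.4]{bo}
express $R(s)$ as a finite product of factors $Z(s-\rho+p,\tau)^{\pm1}$, where
$Z(s,\tau)$ is a Selberg zeta function. The only factor with $p=0$ is the
scalar one, and its exponent is $+1$. By~\cite[Theorem~3.15]{bo}, the nonreal
zeros and poles of $Z(s,\tau)$ are points $\pm it$ for which $t^2$ is an
eigenvalue of a fixed self-adjoint operator of Laplace type on a vector bundle
over $X$. Their orders are bounded by the multiplicities, with equality in the
scalar case. Part~(iii) then follows from Weyl's law with remainder
$O(T^{d-1})$ for these operators~\cite{hormander,ivrii}.

We work with the normalized error term
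\begin{equation*}
 E(u)=e^{-\rho u}\Delta_X(e^u),\qquad u\ge0.
\end{equation*}
For a compactly supported function $f$, we put
$\widetilde f(z)=\int_\R f(v)e^{zv}\,dv$.

\begin{lemma}\label{lem:explicit}
Let $f$ be smooth and supported in $[-1,1]$. For $u\ge2$, we have
\begin{equation}\label{eq:explicit}
 \int_\R E(u+v)\bigl(\rho f(v)-f'(v)\bigr)\,dv
 =\sum_{\Real s\le\rho}m(s)e^{(s-\rho)u}\widetilde f(s-\rho).
\end{equation}
The series converges absolutely, and the real values of $s$ contribute
$O(\|f\|_\infty)$. Also,
\begin{equation}\label{eq:smooth-average}
 \int_\R E(u+v)f(v)\,dv\ll\|f\|_{C^{d+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Take a large integer $n$ and differentiate $R'/R$ exactly $n$ times.
By Proposition~\ref{prop:ruelle}(i) and Hadamard's factorization theorem,
\begin{equation*}
 \sum_\gamma\sum_{k\ge1}\ell(\gamma)\bigl(k\ell(\gamma)\bigr)^ne^{-zk\ell(\gamma)}
 =\sum_s\frac{n!\,m(s)}{(z-s)^{n+1}}
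 =\sum_sm(s)\int_0^\infty y^ne^{(s-z)y}\,dy
\end{equation*}
for $\Real z>2\rho$, and $\sum_s|m(s)|(1+|s|)^{-n-1}$ converges.
Let $g$ be smooth and compactly supported in $(0,\infty)$. We multiply by
$\int g(y)y^{-n}e^{zy}\,dy$ and integrate along $\Real z=2\rho+1$. This factor
decays rapidly on the line, and $|z-s|\gg(1+|s|)/(1+|z|)$ there. So we may
integrate term by term, and Fourier inversion gives
\begin{equation*}
 \int_0^\infty g(y)\,d\psi_X(e^y)=\sum_sm(s)\int_0^\infty g(y)e^{sy}\,dy.
\end{equation*}
Now take $g(y)=e^{-\rho y}f(y-u)$. Moving the terms with $\Real s>\rho$ to the
left replaces $\psi_X$ by $\Delta_X$. An integration by parts then
gives~\eqref{eq:explicit}. A real point $s\le\rho$ contributes at most
$2\|f\|_\infty|m(s)|e^{s-\rho}$, since $u-1\ge1$, and these bounds are summable.

Let $A(u)$ be the integral in~\eqref{eq:smooth-average}. The left side
of~\eqref{eq:explicit} equals $A'(u)+\rho A(u)$. At a nonreal zero or pole,
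we have $\widetilde f(s-\rho)\ll\|f\|_{C^{d+1}}(1+|\Imag s|)^{-d-1}$.
Thus~\eqref{eq:local-count} gives $A'(u)+\rho A(u)\ll\|f\|_{C^{d+1}}$ for
$u\ge2$. We multiply by $e^{\rho u}$ and integrate. Since $\rho>0$ and
$A(2)\ll\|f\|_\infty$, this proves~\eqref{eq:smooth-average}.
\end{proof}

\subsection{The truncated sine series}
Our Fourier transform is $\widehat g(\xi)=\int_\R g(u)e^{i\xi u}\,du$.
Let $\phi$ be the convolution square of a smooth even probability density
supported in $[-1/2,1/2]$, and put $w=\widehat\phi$. Then $\phi(0)>0$, and $w$
is a nonnegative even Schwartz function with $w(t)\ge\cos1$ for $|t|\le1$.
We also put $\omega=w/\int_\R w$. Thus $\omega$ is a probability density with
\begin{equation}\label{eq:omega}
 \omega(u)\gg1\quad(|u|\le1),\qquad
 0\le\widehat\omega\le1,\qquad
 \widehat\omega(\xi)=0\quad(|\xi|\ge1).
\end{equation}
For $T\ge1$, define
\begin{equation}\label{eq:F}
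 a_j=\frac{2w(t_j/T)}{t_j},\qquad
 F_T(u)=\sum_{t_j\ge1}a_je^{it_ju},\qquad
 S_T(u)=\Imag F_T(u).
\end{equation}
By Proposition~\ref{prop:ruelle}(iii), for large $T$ we have
\begin{equation}\label{eq:coefficients}
 \sum_{t_j\ge1}a_j^2\gg T^{d-2},\qquad
 \sum_{t_j\ge1}\frac{a_j}{t_j}\ll T^{d-2}.
\end{equation}

We recover $S_T$ from $E$ by a convolution. Let $\phi_T(v)=T\phi(Tv)$ and
$f_T(v)=\int_{-\infty}^v(\phi-\phi_T)$. The function $f_T$ is smooth, is
supported in $[-1,1]$, and satisfies $|f_T|\le1$. Put $k_T=\rho f_T-f_T'$.
This kernel is supported in $[-1,1]$, and
\begin{equation}\label{eq:kernel}
 k_T=\phi_T+O(1),\qquad \|k_T\|_1\ll1,\qquad \|k_T\|_\infty\ll T.
\end{equation}
Let $P_T$ be the odd function on $\R$ that vanishes on $(-2,2)$ and is given by
\begin{equation}\label{eq:P}
 P_T(u)=\int_\R E(u+v)k_T(v)\,dv,\qquad u\ge2.
\end{equation}

\begin{proposition}\label{prop:sine}
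For every $T\ge1$, there is a function $B_T\ge|F_T|$ such that
\begin{equation}\label{eq:sine}
 S_T(u)=P_T(u)+O\bigl(1+e^{-|u|}B_T(u)\bigr)
\end{equation}
and
\begin{equation}\label{eq:B}
 B_T(u)\ll T^{d-1},\qquad \int_u^{u+1}B_T(v)^2\,dv\ll T^{2d-3},
\end{equation}
uniformly for real $u$. Consequently, for $D\ge1$,
\begin{equation}\label{eq:difference}
 \int_{-D}^D\bigl(S_T(u)-P_T(u)\bigr)^2\,du\ll D+T^{2d-3}.
\end{equation}
\end{proposition}

\begin{proof}
We apply~\eqref{eq:explicit} to $f_T$. Integration by parts gives
\begin{equation*}
 \widetilde f_T(z)=\frac{\widetilde\phi(z/T)-\widetilde\phi(z)}z.
\end{equation*}
The pair $\rho\pm it_j$ therefore contributes
$2(w(t_j/T)-w(t_j))\sin(t_ju)/t_j$. The series $\sum_jw(t_j)/t_j$ converges,
and only finitely many $t_j$ are less than one. So these pairs together give
$S_T(u)+O(1)$. The real points give $O(1)$. For $p\ge1$, the nonreal points on
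the line $\Real s=\rho-p$ give $e^{-pu}G_p(u)$, where
\begin{equation*}
 G_p(u)=\sum_{t\ne0}m(\rho-p+it)\widetilde f_T(-p+it)e^{itu}.
\end{equation*}
We take $B_T(u)=|F_T(u)|+\sum_{1\le p\le2\rho}|G_p(|u|)|$.
Then~\eqref{eq:sine} holds for $u\ge2$, and hence for $u\le-2$ by oddness.
For $|u|<2$, it holds because $P_T(u)=0$ and $|S_T|\le B_T$.

Each of the functions $F_T$ and $G_p$ has the form $G(u)=\sum_{t\ne0}c_te^{itu}$.
For $1\le p\le2\rho$, we have
$\widetilde f_T(-p+it)\ll(1+|t|)^{-1}(1+|t|/T)^{-d}$, and $2w(t/T)/t$
satisfies the same bound for $t\ge1$. Hence~\eqref{eq:local-count} gives
\begin{equation*}
 b_n:=\sum_{n<|t|\le n+1}|c_t|\ll(n+1)^{d-2}(1+n/T)^{-d}.
\end{equation*}
It follows that $|G(u)|\le\sum_nb_n\ll T^{d-1}$. By~\eqref{eq:omega}, we also have
\begin{equation*}
 \int_u^{u+1}|G(v)|^2\,dv
 \ll\int_\R|G(v)|^2\omega(v-u)\,dv
 \le\sum_{|t-t'|\le1}|c_tc_{t'}|
 \ll\sum_nb_n^2\ll T^{2d-3}.
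\end{equation*}
This proves~\eqref{eq:B}. We obtain~\eqref{eq:difference} by squaring the error
in~\eqref{eq:sine} and summing over unit intervals.
\end{proof}

\section{Mean values and resonance}
\label{sec:resonance}
We begin with the mean square of $P_T$, for the largest $T$ that positivity allows.

\begin{proposition}\label{prop:mean}
There is a constant $c>0$ such that, for all sufficiently large $U$ and
$T=cU^{1/(d-1)}$,
\begin{equation}\label{eq:mean}
 \int_2^UP_T(u)^2\,du\gg UT^{d-2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda(u)=\max(0,1-|u|/U)$. Then $\widehat\Lambda(0)=U$ and
$0\le\widehat\Lambda(\xi)\le4/(U\xi^2)$. The function $S_T^2$ is even and
equals $\frac12|F_T|^2-\frac12\Real F_T^2$. Summing over $t_j,t_k\ge1$, we get
\begin{equation*}
 \int_0^US_T(u)^2\,du\ge\frac12\int_\R S_T(u)^2\Lambda(u)\,du
 =\frac14\sum_{j,k}a_ja_k
 \bigl(\widehat\Lambda(t_j-t_k)-\widehat\Lambda(t_j+t_k)\bigr).
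\end{equation*}
We discard the terms $\widehat\Lambda(t_j-t_k)$ with $j\ne k$, which are
nonnegative. Since $(t_j+t_k)^2\ge4t_jt_k$, this leaves
\begin{equation*}
 \int_0^US_T(u)^2\,du\ge\frac U4\sum_ja_j^2
 -\frac1{4U}\Bigl(\sum_j\frac{a_j}{t_j}\Bigr)^2.
\end{equation*}
Now $P_T^2\ge\frac12S_T^2-(S_T-P_T)^2$. By~\eqref{eq:coefficients}
and~\eqref{eq:difference}, there are positive constants $c_1,C_1$ such that
\begin{equation*}
 \int_2^UP_T(u)^2\,du\ge c_1UT^{d-2}-C_1\bigl(T^{2d-3}+U\bigr)
\end{equation*}
for all large $T$ and $U$. We choose $T^{d-1}=c_1U/(2C_1)$. The right side is
then $\frac12c_1UT^{d-2}-C_1U$, and~\eqref{eq:mean} follows because $d\ge3$.
\end{proof}

\subsection{One-sided bounds}
The smooth averages of $E$ are bounded. A bound for $E$ on one side therefore
controls the local averages of $|E|$. We write $y_+=\max(y,0)$.

\begin{lemma}\label{lem:one-sided}
Let $\sigma\in\{-1,1\}$ and $h>0$. Suppose that $\sigma E(u)\le hu^\eta$ for
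all sufficiently large $u$. Then there is a function
$V(u)=C_0hu^\eta+C_h$, with $C_0$ independent of $h$, such that
\begin{equation}\label{eq:one-sided}
 \sigma P_T(u)\le V(u),\qquad |P_T(u)|\le TV(u)
\end{equation}
for all $u\ge0$ and $T\ge1$. Moreover, for $D\ge1$,
\begin{equation}\label{eq:one-sided-mean}
 \int_0^DP_T(u)^2\,du\le2DTV(D)^2.
\end{equation}
\end{lemma}

\begin{proof}
Since $E$ is locally bounded, $\sigma E(u)\le hu^\eta+O_h(1)$ for all $u\ge0$.
We write $|E|=2(\sigma E)_+-\sigma E$ and apply~\eqref{eq:smooth-average}
with $f=\phi$. For $u\ge2$, this gives
\begin{equation*}
 \int_\R|E(u+v)|\phi(v)\,dv\le2hu^\eta+O_h(1).
\end{equation*}
The function $\phi$ is bounded below near zero. Covering by a bounded number
of short intervals, we get
\begin{equation}\label{eq:L1}
 \int_{u-1}^{u+2}|E(y)|\,dy\le C_2hu^\eta+O_h(1),\qquad u\ge1,
\end{equation}
with $C_2$ independent of $h$. Now we insert~\eqref{eq:kernel}
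in~\eqref{eq:P}. Since $\phi_T$ is a probability density, its contribution to
$\sigma P_T(u)$ is at most $hu^\eta+O_h(1)$. The bounded part of $k_T$ is
handled by~\eqref{eq:L1}. This proves the first bound in~\eqref{eq:one-sided}
for suitable $C_0$ and $C_h$. After enlarging these constants,
\eqref{eq:L1} and the two norm estimates in~\eqref{eq:kernel} also give
\begin{equation*}
 |P_T(u)|\le TV(u),\qquad \int_u^{u+1}|P_T(v)|\,dv\le V(u).
\end{equation*}
Thus $|P_T|\le TV(D)$ on $[0,D]$ and $\int_0^D|P_T|\le2DV(D)$,
which implies~\eqref{eq:one-sided-mean}.
\end{proof}

\subsection{Resonance for a sine series}
The next lemma produces large values of either sign. The sector condition
on the kernel comes from Lamzouri~\cite{lamzouri}. Comparing the real and
imaginary parts of $F$ through a power of $F$ with mean zero is a device of
M.~Riesz~\cite{riesz}.

\begin{lemma}\label{lem:resonance}
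Let $F(u)=\sum_jr_je^{i\lambda_ju}$, where $r_j\ge0$, $\sum_jr_j<\infty$ and
$\lambda_j\ge1$. Let $K$ be a probability density on $\R$ with
$\widehat K(\xi)=0$ for $|\xi|\ge1$. Suppose that, for some $0<\theta<1/2$,
\begin{equation}\label{eq:sector}
 |\Imag\widehat K(\xi)|\le\theta\Real\widehat K(\xi),\qquad \xi\in\R.
\end{equation}
Put $I=\int_\R|F|^2K$. Then $I\ge\sum_jr_j^2$, and for both
$\sigma\in\{-1,1\}$ we have
\begin{equation}\label{eq:resonance}
 \int_\R\bigl(\sigma\Imag F(u)\bigr)_+|F(u)|^2K(u)\,du
 \ge\frac{1-2\theta}2\left(\frac I2\right)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
All the series below converge absolutely. By~\eqref{eq:sector}, we have
$\Real\widehat K\ge0$, so
\begin{equation*}
 I=\sum_{j,k}r_jr_k\Real\widehat K(\lambda_j-\lambda_k)\ge\sum_jr_j^2.
\end{equation*}
Write $F=C+iS$ with $C$ and $S$ real. The frequencies of $F^2$ and $F^3$ are
at least two, so $\int F^2K=\int F^3K=0$. Taking real parts, we find that
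\begin{equation}\label{eq:riesz}
 \int S^2K=\frac I2,\qquad \int C^3K=3\int CS^2K.
\end{equation}
The second identity and the inequality $2|CS|\le|F|^2$ give
\begin{equation*}
 \int C|F|^2K=4\int CS^2K\le2\int|S||F|^2K.
\end{equation*}
On the other hand,
\begin{equation*}
 \int F|F|^2K=\sum_{j,k,l}r_jr_kr_l\widehat K(\lambda_j+\lambda_k-\lambda_l).
\end{equation*}
Each term lies in the convex sector described by~\eqref{eq:sector},
and hence so does the sum. Therefore
\begin{equation*}
 \left|\int S|F|^2K\right|\le\theta\int C|F|^2K\le2\theta\int|S||F|^2K.
\end{equation*}
Since $(\sigma S)_+=(|S|+\sigma S)/2$, we obtain
\begin{equation*}
 \int(\sigma S)_+|F|^2K\ge\frac{1-2\theta}2\int|S||F|^2K
 \ge\frac{1-2\theta}2\int|S|^3K.
\end{equation*}
H\"older's inequality and the first identity in~\eqref{eq:riesz}
now give~\eqref{eq:resonance}.
\end{proof}

\subsection{A smoothed Gamma kernel}
The Gamma density used in~\cite{lamzouri} is singular at the origin,
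where $F_T$ is largest. We flatten it on a scale $H$. This moves a little
mass to the negative axis, but it preserves the sector condition.

\begin{lemma}\label{lem:gamma}
Let $1\le H\le U$, and put $\delta=H^{-1}(H/U)^{2/7}$. There is a density $K$
satisfying the hypotheses of Lemma~\ref{lem:resonance} with
$\theta=\tan(\pi/7)=0.481\ldots$, such that
\begin{equation}\label{eq:gamma-bounds}
 K(u)\ll\delta\quad(u\in\R),\qquad
 K(u)\ll\delta(1+|u|/H)^{-4}\quad(u\le0).
\end{equation}
For $W\ge U$ and every fixed $N$, it also satisfies
\begin{equation}\label{eq:gamma-tail}
 \int_{2W}^\infty K(u)\,du\ll_N(U/W)^N.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=2/7$, and define
\begin{equation*}
 K(u)=\frac1{\Gamma(\alpha)U^\alpha H}
 \int_0^\infty v^{\alpha-1}e^{-v/U}\,\omega\!\left(\frac{u-v}H\right)dv.
\end{equation*}
This is a convolution of two probability densities, and
\begin{equation*}
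 \widehat K(\xi)=(1-iU\xi)^{-\alpha}\,\widehat\omega(H\xi).
\end{equation*}
The first factor has argument between $-\pi/7$ and $\pi/7$.
By~\eqref{eq:omega}, the second is nonnegative and vanishes for $|\xi|\ge1$.
So $K$ satisfies the hypotheses of Lemma~\ref{lem:resonance}.

The ranges $v\le H$ and $v>H$ each contribute $O(H^\alpha)$ to the integral
defining $K(u)$, which gives the first bound in~\eqref{eq:gamma-bounds}.
For $u\le0$, we have $|u-v|=|u|+v$, and so
$\omega((u-v)/H)\ll(1+|u|/H)^{-4}(1+v/H)^{-2}$. This gives the second bound.
Finally, the mass of $K$ beyond $2W$ is at most the sum of the masses of the
two densities beyond $W$. Each of these is $O_N((U/W)^N)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U=\log Y-1$, and take $T$ as in Proposition~\ref{prop:mean}.
By Young's inequality and $\|k_T\|_1\ll1$, we have
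\begin{equation*}
 \int_1^{U+1}E(u)^2\,du\gg\int_2^UP_T(u)^2\,du\gg UT^{d-2}\gg U^{1+2\kappa}.
\end{equation*}
This is~\eqref{eq:main-mean}. It rules out $E(u)=o(u^\kappa)$,
so part~(i) is proved.

For part~(ii), suppose that~\eqref{eq:main-signed} fails for a sign $\sigma$.
Then Lemma~\ref{lem:one-sided} applies for every $h>0$.

\medskip\noindent\emph{Case 1:} Let $d\ge4$. With $T=cU^{1/(d-1)}$,
we compare~\eqref{eq:mean} with~\eqref{eq:one-sided-mean} and get
$UT^{d-2}\ll UTV(U)^2$. Hence
\begin{equation*}
 C_0hU^\eta+C_h\gg T^{(d-3)/2}\gg U^\eta,
\end{equation*}
where the implied constants do not depend on $h$. Letting $U\to\infty$,
we obtain a contradiction when $h$ is small.

\medskip\noindent\emph{Case 2:} Let $d=3$, so that $\eta=1/13$. We take $h=1$,
which gives $V(u)\ll(1+u)^\eta$. For large $T$, put
\begin{equation*}
 H=T^{5/2},\qquad U=T^{32/5},\qquad W=T^{129/20}.
\end{equation*}
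Let $K$ be the density in Lemma~\ref{lem:gamma}. Here $\delta H=T^{-39/35}$.
We apply Lemma~\ref{lem:resonance} to $F_T$. Together
with~\eqref{eq:coefficients}, it gives
\begin{equation}\label{eq:lower}
 I:=\int_\R|F_T|^2K\gg T,\qquad
 \int_\R(\sigma S_T)_+|F_T|^2K\gg I^{3/2}.
\end{equation}

We next bound the last integral from above. By Proposition~\ref{prop:sine},
\eqref{eq:one-sided} and the oddness of $P_T$,
\begin{equation*}
 \bigl(\sigma S_T(u)\bigr)_+\ll T^2e^{-|u|}+
 \begin{cases}
  W^\eta,&0\le u\le2W,\\
  T(1+|u|)^\eta,&u<0.
 \end{cases}
\end{equation*}
For $u>2W$, we only use $|F_T|\ll T^2$. It follows that
\begin{equation}\label{eq:upper}
 \int_\R(\sigma S_T)_+|F_T|^2K\ll W^\eta I+J_1+J_2+J_3,
\end{equation}
where
\begin{equation*}
 J_1=T^2\int_\R e^{-|u|}|F_T|^2K\,du,\qquad
 J_2=T\int_{-\infty}^0(1+|u|)^\eta|F_T|^2K\,du,\qquad
 J_3=T^6\int_{2W}^\infty K\,du.
\end{equation*}
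Since $U/W=T^{-1/20}$, the estimate~\eqref{eq:gamma-tail} gives $J_3\ll1$.
By~\eqref{eq:B}, the integral of $|F_T|^2$ over any unit interval is $O(T^3)$.
Thus~\eqref{eq:gamma-bounds} gives
\begin{equation*}
 J_1\ll\delta T^5=T^{97/70}.
\end{equation*}

To estimate $J_2$, let $D\ge H$. Then $T^3\le TD$, so~\eqref{eq:difference}
and~\eqref{eq:one-sided-mean} give
\begin{equation*}
 \int_{-D}^DS_T(u)^2\,du\ll TD^{1+2\eta}.
\end{equation*}
By~\eqref{eq:omega}, the integral of $F_T(u)^2\omega(u/D)$ vanishes.
Using the last bound at $D,2D,4D,\ldots$ and the rapid decay of $\omega$,
we therefore get
\begin{equation*}
 \int_{-D}^D|F_T(u)|^2\,du
 \ll\int_\R|F_T(u)|^2\omega(u/D)\,du
 =2\int_\R S_T(u)^2\omega(u/D)\,du\ll TD^{1+2\eta}.
\end{equation*}
We split the negative axis at the points $-2^nH$ and apply the second bound
in~\eqref{eq:gamma-bounds}. This yields
\begin{equation*}
 J_2\ll\delta T^2\sum_{n\ge0}2^{-4n}(2^nH)^{1+3\eta}
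 \ll\delta T^2H^{1+3\eta}=T^{2+15/26-39/35}\le T^{1.47}.
\end{equation*}

Finally, $W^\eta=T^{129/260}$. Dividing~\eqref{eq:upper} by $I^{3/2}$ and
using both estimates in~\eqref{eq:lower}, we arrive at
\begin{equation*}
 1\ll T^{129/260}I^{-1/2}+T^{1.47}I^{-3/2}\ll T^{-1/260}+T^{-0.03}.
\end{equation*}
This is false for large $T$, and part~(ii) follows.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Primitive geodesics}
Let $\pi_X(x)$ be the number of $\gamma$ with $e^{\ell(\gamma)}\le x$, and put
\begin{equation*}
 \Delta_X^*(x)=\pi_X(x)-\sum_{\rho<s\le2\rho}m(s)\li(x^s).
\end{equation*}
For this count, Nakasuji's bound~\cite{nakasuji1,nakasuji2} is
$\Omega_\pm(x^\rho(\log\log x)^{1/d}/\log x)$.

\begin{corollary}\label{cor:primitive}
Under the assumptions of Theorem~\ref{thm:main},
\begin{equation*}
 \Delta_X^*(x)=\Omega\!\left(x^\rho(\log x)^{\kappa-1}\right)
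 \qquad\text{and}\qquad
 \Delta_X^*(x)=\Omega_\pm\!\left(x^\rho(\log x)^{\eta-1}\right).
\end{equation*}
\end{corollary}

\begin{proof}
For $u\ge1$, let
\begin{equation*}
 Q(u)=\Delta_X^*(e^u)+\sum_{k\ge2}\frac{\pi_X(e^{u/k})}k.
\end{equation*}
By the prime geodesic theorem, the sum is $O(e^{\rho u}/u)$. So it is enough to
prove the two bounds for $Q$. As Stieltjes measures, $d\Delta_X(e^u)=u\,dQ(u)$.
Hence
\begin{equation}\label{eq:partial}
 e^{\rho u}E(u)=uQ(u)-J(u)
\end{equation}
for a suitable indefinite integral $J$ of $Q$. If
$Q(u)=o(e^{\rho u}u^{\kappa-1})$, then $E(u)=o(u^\kappa)$, which contradicts
Theorem~\ref{thm:main}(i).

For the signed bound, we first find points where $J$ is small.
By~\eqref{eq:partial}, the function $J(u)/u$ is an indefinite integral of
$e^{\rho u}u^{-2}E(u)$. Thus, for $u\ge2$,
\begin{equation*}
 \frac d{du}\int_\R\frac{J(u+v)}{u+v}\phi(v)\,dv
 =\frac{e^{\rho u}}{u^2}\int_\R E(u+v)\frac{e^{\rho v}\phi(v)}{(1+v/u)^2}\,dv
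 \ll\frac{e^{\rho u}}{u^2},
\end{equation*}
by~\eqref{eq:smooth-average}. The average on the left is therefore itself
$O(e^{\rho u}/u^2)$. We use this at $u+1$. Since $J$ is continuous, there is a
point $y\in[u,u+2]$ with $J(y)\ll e^{\rho u}/u$.

Now suppose that $\sigma Q(u)\le he^{\rho u}u^{\eta-1}$ for all large $u$, where
$0<h\le1$. Then
\begin{equation*}
 -\sigma J(u)=-\sigma J(y)+\int_u^y\sigma Q(v)\,dv
 \le O\bigl(e^{\rho u}u^{\eta-1}\bigr).
\end{equation*}
So~\eqref{eq:partial} gives $\sigma E(u)\le hu^\eta+O(u^{\eta-1})$.
For small $h$, this contradicts Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Other spaces of rank one}
Let $X$ be the quotient of a complex or quaternionic hyperbolic space, or of the
Cayley hyperbolic plane, by a torsion-free cocompact lattice in the identity
component of the isometry group. We scale the metric so that the sectional
curvature ranges over $[-4,-1]$. Let $d$ be the real dimension and $2\rho$ the
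topological entropy of the geodesic flow. We define $\Delta_X$, $\Delta_X^*$,
$\kappa$ and $\eta$ by the same formulas as before. For $n\ge2$, the values are
\begin{equation*}
 \renewcommand{\arraystretch}{1.3}
 \begin{array}{l|cccc}
  \text{universal cover}&d&\rho&\kappa&\eta\\ \hline
  \text{complex hyperbolic $n$-space}&2n&n&\frac{n-1}{2n-1}&\frac{2n-3}{4n-2}\\
  \text{quaternionic hyperbolic $n$-space}&4n&2n+1&\frac{2n-1}{4n-1}&\frac{4n-3}{8n-2}\\
  \text{Cayley hyperbolic plane}&16&11&\frac7{15}&\frac{13}{30}
 \end{array}
\end{equation*}

\begin{corollary}\label{cor:rank-one}
The conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:primitive}
hold for these manifolds.
\end{corollary}

\begin{proof}
The results of Fried and of Bunke and Olbrich quoted in
Section~\ref{sec:explicit} hold for all these spaces. With our scaling, the
positive restricted roots are $1$ and $2$, so the shifts $p$ are again integers.
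Thus Proposition~\ref{prop:ruelle} remains valid. The later arguments use
$\rho>0$, but they never use the relation $2\rho=d-1$.
\end{proof}

For example, every smooth compact quotient of the complex two-ball by
holomorphic isometries satisfies
\begin{equation*}
 \Delta_X(x)=\Omega\!\left(x^2(\log x)^{1/3}\right)
 \qquad\text{and}\qquad
 \Delta_X(x)=\Omega_\pm\!\left(x^2(\log x)^{1/6}\right).
\end{equation*}

\subsection{A model spectrum}
The sequence $t_j=j^{1/d}$ has counting function $T^d+O(1)$, so it obeys
Weyl's law with a bounded remainder. We show that, for this sequence, no choice
of the cutoff $T$ gives a larger mean square than Proposition~\ref{prop:mean}.

\begin{proposition}\label{prop:model}
Define $F_T$ by~\eqref{eq:F} with $t_j=j^{1/d}$ and $d\ge3$. Then
\begin{equation*}
 \int_1^U|F_T(u)|^2\,du\ll U^{1+2\kappa},
\end{equation*}
uniformly for $T\ge1$ and $U\ge1$.
\end{proposition}

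\begin{proof}
Choose a smooth function $\chi$ supported in $[1/2,2]$ such that
$\sum_D\chi(t/D)=1$ for $t\ge1$, where $D$ runs over $1,2,4,\ldots$.
Let $F_{T,D}$ be the sum~\eqref{eq:F} with the extra weight $\chi(t_j/D)$.

Suppose first that $D^{d-1}\le2^dU$. The frequencies of $F_{T,D}$ are separated
by $\gg D^{1-d}$, and the squares of its coefficients sum to $O(D^{d-2})$.
The mean value theorem of Montgomery and Vaughan~\cite{mv} gives
\begin{equation*}
 \int_0^U|F_{T,D}(u)|^2\,du\ll(U+D^{d-1})D^{d-2}\ll UD^{d-2}.
\end{equation*}
By the triangle inequality in $L^2$, the sum of these blocks has square integral
$O(U^{1+2\kappa})$.

Now let $D^{d-1}>2^dU$ and $1\le u\le U$. Poisson summation in $j$, followed by
the substitution $j=(Dy)^d$, gives
\begin{equation*}
 F_{T,D}(u)=2dD^{d-1}\sum_{n\in\Z}\int_{1/2}^2y^{d-2}\chi(y)w(Dy/T)
 e^{i(Duy-2\pi nD^dy^d)}\,dy.
\end{equation*}
Since $w$ is a Schwartz function, each derivative of the amplitude is bounded
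uniformly in $D$ and $T$. For $n=0$, the phase is linear with slope at least $D$.
For $n\ne0$, its first derivative has size $\asymp|n|D^d$, because
$Du\le2^{-d}D^d$, and its higher derivatives are $O(|n|D^d)$. Integrating by parts
$d$ times, we bound the integral by $O((D+|n|D^d)^{-d})$. Hence
$F_{T,D}(u)\ll1/D$, and these blocks together contribute $O(1)$ to $F_T(u)$.
\end{proof}

\end{document}
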